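\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{The holonomy criterion for conformal superalgebras\\ via lightlike eigenvectors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lischewski's holonomy criterion for the tractor conformal superalgebra of a Lorentzian conformal spin manifold to be a Lie superalgebra. The classification of Dirac 2-forms in signature $(2,n)$ is replaced by one alternative. If the Dirac form of a spinor has a lightlike eigenvector, it annihilates the spinor. If it has none, its generalized eigenspaces define a complex structure on a subspace of index two. The determinant condition in the criterion has to be read on the restricted holonomy group. A conformally flat example shows that it cannot be read on a disconnected holonomy group, as the original wording allows.
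\end{abstract}

\noindent\textit{Keywords:} twistor spinors, conformal holonomy, Lie superalgebras\\
\textit{MSC:} 53C27, 53C29, 53B30, 15A66

\tableofcontents

\section{Introduction}
Infinitesimal supersymmetries are described by a \emph{superalgebra}, that is, a $\mathbb{Z}_2$-graded vector space $\g=\g_0\oplus\g_1$ with a bilinear bracket which respects the grading and obeys $[X,Y]=-(-1)^{|X||Y|}[Y,X]$. One speaks of a \emph{Lie} superalgebra when homogeneous elements also satisfy
\begin{equation}\label{jac}
[X,[Y,Z]]=[[X,Y],Z]+(-1)^{|X||Y|}[Y,[X,Z]].
\end{equation}
Conformal vector fields and twistor spinors form a superalgebra in which (\ref{jac}) may fail, cf.\ \cite{hab,mh}. For a Lorentzian conformal spin manifold $(M^{1,n-1},c)$, Lischewski \cite{lis} built a version $\g$ of this algebra from parallel tractors and related the failure to the conformal holonomy group $H\subset SO^+(2,n)$.

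To state his result, say that a subgroup of $SO^+(2,n)$ is of \emph{special unitary type} if it preserves a Euclidean subspace $E\subset\R^{2,n}$ of dimension $m\geq0$, with $n-m$ even, and its restriction to $E^\perp$ is conjugate to a subgroup of $SU(1,\frac{n-m}{2})$. Define \emph{unitary type} in the same way with $U(1,\frac{n-m}{2})$. Then \cite[Theorem 3]{lis} asserts that $\g$ is a Lie superalgebra unless $H$ is of special unitary type.

The proof in \cite{lis}, which is the only one known to us, rests on Leitner's classification of the 2-forms $\alpha_\psi$ obtained by squaring spinors in signature $(2,n)$, see \cite[Section 4]{lei} and \cite{leihab}. That classification starts from Boubel's normal forms for skew-adjoint operators \cite{bou}, a table of fourteen kinds of blocks. It tests the blocks against the causality of the Dirac current and then examines the stabilizers of those which remain.

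We use no normal forms. Viewing $\alpha_\psi$, $\psi\neq0$, as an endomorphism, we prove directly:
\[
\boxed{\begin{aligned}
&\alpha_\psi\text{ has a lightlike eigenvector}&&\Longrightarrow\quad \alpha_\psi\cdot\psi=0,\\
&\alpha_\psi\text{ has none}&&\Longrightarrow\quad\text{its stabilizer is of unitary type.}
\end{aligned}}
\]
The first line is a short Clifford computation, and its conclusion is the odd-odd-odd Jacobi identity. The second comes from sorting eigenvalues by their imaginary parts. The other three Jacobi identities follow at once from equivariance.

There remains the passage from $U$ to $SU$, which is not carried out in \cite{lis}: the stabilizers listed there are only unitary. We make it with a trace identity of \v{C}ap and Gover \cite{cg}, whose brief proof is included. This gives the determinant condition on the restricted holonomy group $H^0$. We thus obtain the criterion exactly as stated in \cite{lis} whenever $H=H^0$, in particular for simply connected $M$. For arbitrary $M$ we obtain it with $H^0$ in place of $H$, and also for $H$ with $U$ in place of $SU$. Some such adjustment is necessary, because for disconnected $H$ the literal statement is false (Proposition \ref{counter}).

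Section \ref{prelim} fixes conventions and Section \ref{alg} recalls the algebra $\g$. The criterion is proved in Section \ref{main}. Section \ref{ex} contains the counterexample and is not needed for the proof.

\section{Preliminaries on spinors and tractors}\label{prelim}

\subsection*{Spinor algebra in signature $(2,n)$}
Our conventions are those of \cite{lis}. Let $V=\R^{2,n}$, with an orthonormal basis whose timelike members are $e_1,e_2$. A \emph{timelike plane} is a negative definite 2-plane, and lightlike vectors are nonzero. The Clifford relation is $vw+wv=-2\langle v,w\rangle$. On the complex spinor module $\Delta$, the 2-form $v^\flat\wedge w^\flat$ acts as $vw+\langle v,w\rangle$. We identify a 2-form $\alpha$ with the endomorphism $A\in\mathfrak{so}(V)$ given by $\langle Av,w\rangle=\alpha(v,w)$.

The $Spin^+(2,n)$-invariant Hermitian form on $\Delta$ is $\langle\phi,\psi\rangle_\Delta=i(e_1e_2\phi,\psi)$, where $(\cdot,\cdot)$ is the standard positive definite product, cf.\ \cite{baum}. It satisfies
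\begin{equation}\label{skew}
\langle v\phi,\psi\rangle_\Delta=-\langle\phi,v\psi\rangle_\Delta\qquad(v\in V).
\end{equation}
Two spinors determine a 2-form $\alpha_{\phi,\psi}$ by the rule $\langle\alpha_{\phi,\psi},\beta\rangle=\Im\langle\beta\cdot\phi,\psi\rangle_\Delta$ for all 2-forms $\beta$. This pairing is real bilinear and equivariant, and it is symmetric by (\ref{skew}). The \emph{Dirac form} $\alpha_\psi:=\alpha_{\psi,\psi}$ and its endomorphism $A_\psi$ are thus given by
\begin{equation}\label{dirac}
\langle A_\psi v,w\rangle=\alpha_\psi(v,w)=\Im\langle vw\psi,\psi\rangle_\Delta .
\end{equation}
Since $(e_1e_2)^2=-1$, we have $\alpha_\psi(e_1,e_2)=-(\psi,\psi)$. As $SO^+(2,n)$ is transitive on timelike planes, it follows that
\begin{equation}\label{pos}
\alpha_\psi(s,t)\neq0\qquad\text{whenever $\psi\neq0$ and $s,t$ span a timelike plane.}
\end{equation}

\subsection*{Tractors and conformal holonomy}
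Throughout, $(M,c)$ is a Lorentzian conformal spin manifold of dimension $n\geq3$ which is connected, oriented and time-oriented. Its standard and spin tractor bundles $\T$ and $\mathcal S$ have fibres $V$ and $\Delta$ and carry the normal conformal connection $\nabla^{nc}$. We fix $x\in M$, identify $\T_x$ with $V$, and write $H=Hol_x(M,c)$ for the holonomy group of $\T$. The restricted group $H^0\subset H$ comes from the null-homotopic loops.

The following standard formulas \cite{beg} are needed only for Lemma \ref{trace}. Choose $g\in c$, with Schouten tensor $P=\frac1{n-2}\big(Ric-\frac{scal}{2(n-1)}g\big)$, Weyl tensor $W$ and Cotton tensor $C_{abj}=\nabla_aP_{bj}-\nabla_bP_{aj}$. Then $\T\cong\R\oplus TM\oplus\R$, the tractor $(\rho,Y,\sigma)$ has square norm $2\rho\sigma+g(Y,Y)$, and the connection and its curvature $R$ are
\begin{align}
\nabla^{nc}_X(\rho,Y,\sigma)&=\big(X\rho-P(X,Y),\ \nabla_XY+\rho X+\sigma P(X)^\sharp,\ X\sigma-g(X,Y)\big),\label{conn}\\
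R_{ab}(\rho,Y,\sigma)&=\big(-C_{abj}Y^j,\ W_{ab}{}^i{}_jY^j+\sigma C_{ab}{}^i,\ 0\big).\label{curv}
\end{align}
The contracted Bianchi identity reads $\nabla_iW_{ab}{}^i{}_j=(n-3)C_{abj}$.

\section{The tractor conformal superalgebra}\label{alg}
On $\Lambda^2V^*\oplus\Delta$, let $[\alpha,\beta]$ be the commutator in $\mathfrak{so}(V)$ and put
\[
[\alpha,\psi]=-[\psi,\alpha]=\tfrac12\,\alpha\cdot\psi,\qquad[\phi,\psi]=\alpha_{\phi,\psi}.
\]
These brackets are $Spin^+(2,n)$-equivariant. They therefore make sense on $\Lambda^2\T^*\oplus\mathcal S$ and take parallel sections to parallel sections. The \emph{tractor conformal superalgebra} of \cite{lis} is the resulting real superalgebra of parallel sections,
\[
\g=\g_0\oplus\g_1=Par(\Lambda^2\T^*)\oplus Par(\mathcal S).
\]

\begin{Proposition}\label{cubic}
$\g$ is a Lie superalgebra if and only if $\alpha_\psi\cdot\psi=0$ at $x$ for all $\psi\in\g_1$.
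\end{Proposition}

\begin{proof}
The Clifford relation gives $\frac12(\alpha v-v\alpha)=Av$ for a 2-form $\alpha$ with endomorphism $A$. Hence $[\alpha,\cdot\,]$ is the infinitesimal action of $\frac12\alpha\in\mathfrak{spin}(2,n)$ on $\Lambda^2V^*\oplus\Delta$, and by equivariance it is a derivation of the bracket. This proves (\ref{jac}) for even $X$, and so, by graded skew-symmetry, whenever one of the entries is even. For three odd entries, (\ref{jac}) is the vanishing of the cyclic sum of $[[\psi_1,\psi_2],\psi_3]$. This sum is symmetric and trilinear, so it vanishes identically if and only if $[[\psi,\psi],\psi]=\frac12\alpha_\psi\cdot\psi$ does. The last section is parallel and can be tested at $x$.
\end{proof}

\section{The holonomy criterion}\label{main}

\subsection*{Algebraic preparation}

\begin{Lemma}\label{null}
Let $\psi\in\Delta$. If $A_\psi$ has a lightlike eigenvector $l\in V$, then $l\psi=0$ and $\alpha_\psi\cdot\psi=0$.
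\end{Lemma}

\begin{proof}
In any timelike plane choose a basis $s,t$ with $t\perp l$. Then $lstl=-lslt=2\langle l,s\rangle\,lt$. By (\ref{skew}) and (\ref{dirac}), the Dirac form of the spinor $l\psi$ satisfies
\[
\alpha_{l\psi}(s,t)=-\Im\langle lstl\psi,\psi\rangle_\Delta=-2\langle l,s\rangle\langle A_\psi l,t\rangle=0 .
\]
So $l\psi=0$ by (\ref{pos}).

Choose $k\in V$ with $\langle k,l\rangle=-\frac12$. Then $\psi=(lk+kl)\psi=lk\psi$. For $v,w\in l^\perp$ the product $vw$ commutes with $l$, whence
\[
\langle vw\psi,\psi\rangle_\Delta=\langle vw\psi,lk\psi\rangle_\Delta=-\langle vwl\psi,k\psi\rangle_\Delta=0 .
\]
Thus $\alpha_\psi$ vanishes on the hyperplane $l^\perp$, which means that $\alpha_\psi=r^\flat\wedge l^\flat$ for some $r\in V$. Here $\langle r,l\rangle=2\alpha_\psi(k,l)=0$ by (\ref{dirac}), and therefore $\alpha_\psi\cdot\psi=rl\psi=0$.
\end{proof}

\begin{Lemma}\label{spec}
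Suppose that $A\in\mathfrak{so}(V)$ has no lightlike eigenvector in $V$ and that $\ker A$ contains no timelike plane. Then there are a nondegenerate subspace $F\subset V$ of index two and an orthogonal complex structure $J$ on $F$, both preserved by every isometry which commutes with $A$.
\end{Lemma}

\begin{proof}
Extend the scalar product bilinearly to $V\otimes\C$. As $A$ is skew, its generalized eigenspaces for $\lambda$ and $\lambda'$ are orthogonal unless $\lambda+\lambda'=0$. For $\mu\in\R$, let $U_\mu$ be the sum of the generalized eigenspaces with $\Im\lambda=\mu$. Then $\overline{U_\mu}=U_{-\mu}$, and $U_\mu\perp U_{\mu'}$ unless $\mu+\mu'=0$. So $V$ is the orthogonal direct sum of the spaces
\[
V_\mu:=V\cap(U_\mu+U_{-\mu}),\qquad\mu\geq0 .
\]

On $V_0$ all eigenvalues of $A$ are real. An eigenvector for a nonzero eigenvalue would be lightlike, so $A|_{V_0}$ is nilpotent. If it were nonzero, there would be a vector $l=Av\neq0$ with $Al=0$, again lightlike because $\langle l,l\rangle=-\langle v,Al\rangle$. Hence $V_0\subset\ker A$, and $V_0$ has index less than two.

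Consequently some $F:=V_\mu$ with $\mu>0$ has positive index. Multiplication by $\pm i$ on the isotropic spaces $U_{\pm\mu}$ defines an orthogonal complex structure $J$ on $F$. The index of $F$ is then even, so it equals two. An isometry commuting with $A$ preserves $U_\mu$ and $U_{-\mu}$, and hence $F$ and $J$.
\end{proof}

\begin{Remark}
Orthogonality of generalized eigenspaces is the usual starting point of normal form theory, see e.g.\ \cite{jp}, and $\mu J$ is the elliptic part of $A|_F$ in the real Jordan decomposition. The division of Dirac forms into lightlike and K\"ahler cases is due to Leitner \cite{lei}. The link between $l\psi=0$ and divisibility of $\alpha_\psi$ by $l^\flat$ appears in \cite[Lemma 2.2]{lis2}, and the last line of the proof of Lemma \ref{null} is also the last step in \cite{lis}. What makes the classification unnecessary is that Lemma \ref{null} asks only for an eigenvector.
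\end{Remark}

\subsection*{Geometric conclusion}
The next Lemma serves only to pass from $U$ to $SU$. It is \cite[Proposition 2.1(2)]{cg}, and we follow the argument given there with minor changes. For complex structures on $\T$ see also \cite{leisu}.

\begin{Lemma}[\v{C}ap--Gover]\label{trace}
Every parallel section $B$ of $\mathfrak{so}(\T)$ satisfies $\tr(R_{ab}B)=0$.
\end{Lemma}

\begin{proof}
Let $\xi=(1,0,0)$. Since $B\xi\perp\xi$, we may write $B\xi=(f,Z,0)$. As $B$ is parallel, $R_{ab}B\xi=BR_{ab}\xi=0$, which by (\ref{curv}) says that $C_{abj}Z^j=0$ and $W_{ab}{}^i{}_jZ^j=0$. By (\ref{conn}),
\[
B(0,X,0)=B\nabla_X^{nc}\xi=\nabla^{nc}_X(B\xi)=\big(*,\ \nabla_XZ+fX,\ -g(X,Z)\big).
\]
The map $R_{ab}B$ kills $\xi$ and has zero last component, so only its $TM$-block contributes to the trace. Since $W$ is trace-free, we get
\[
\tr(R_{ab}B)=W_{ab}{}^i{}_j\nabla_iZ^j-C_{abj}Z^j=\nabla_i\big(W_{ab}{}^i{}_jZ^j\big)-(n-2)\,C_{abj}Z^j=0.\qedhere
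\]
\end{proof}

\begin{thm}\label{crit}
The tractor conformal superalgebra $\g$ is a Lie superalgebra unless there is a Euclidean subspace $E\subset\T_x$, of dimension $m\geq0$, with both of the following properties:
\begin{enumerate}
\item $H$ preserves $E$.
\item $n-m$ is even, and a suitable isometry $E^\perp\cong\R^{2,n-m}$ carries $H|_{E^\perp}$ into $U(1,\frac{n-m}2)$ and $H^0|_{E^\perp}$ into $SU(1,\frac{n-m}2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\g$ is not a Lie superalgebra. By Proposition \ref{cubic} there is $\psi\in\g_1$ with $\alpha_\psi\cdot\psi\neq0$ at $x$. The endomorphism $A=A_{\psi(x)}$ has no lightlike eigenvector by Lemma \ref{null}, and its kernel contains no timelike plane by (\ref{pos}). It commutes with $H$ because $\alpha_\psi$ is parallel. Lemma \ref{spec} therefore gives an $H$-invariant pair $(F,J)$. The space $E:=F^\perp$ is Euclidean and $H$-invariant, and $H|_F\subset U(F,J)\cong U(1,\frac{n-m}2)$.

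Parallel transport turns $(F,J)$ into a parallel subbundle $\mathcal F\subset\T$ with a parallel complex structure. Extend the latter by zero on $\mathcal F^\perp$ to a parallel section $B$ of $\mathfrak{so}(\T)$. The complex determinant line of $\mathcal F$ has curvature $\tr_\C(R|_{\mathcal F})=-\frac i2\tr(RB)$, which vanishes by Lemma \ref{trace}. Null-homotopic loops thus act on $F$ with complex determinant one.
\end{proof}

In the language of the introduction, Theorem \ref{crit} contains the following statements.

\begin{Corollary}\label{cor}
If $H^0$ is not of special unitary type, or if $H$ is not of unitary type, then $\g$ is a Lie superalgebra. In particular, \cite[Theorem 3]{lis} holds as worded whenever $H=H^0$.
\end{Corollary}

\section{An example with disconnected holonomy}\label{ex}
We finally show that $H^0$ cannot be replaced by $H$ in the determinant condition. The group below comes from the familiar way of producing commuting involutions in a Clifford algebra from a doubly even binary code.

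\begin{Proposition}\label{counter}
There is a connected, oriented, time-oriented, conformally flat Lorentzian spin manifold of dimension $12$ for which $H$ is not of special unitary type and $\g$ is not a Lie superalgebra.
\end{Proposition}

\begin{proof}
\emph{The group.} Let $e_1,e_2,p_1,q_1,\dots,p_6,q_6$ be an orthonormal basis of $V=\R^{2,12}$ and let $T=\operatorname{span}(e_1,e_2)$. In $Spin(2)\cdot Spin(12)\subset Spin^+(2,12)$ consider
\[
a_j=p_jq_jp_6q_6\quad(1\leq j\leq5),\qquad b=e_1e_2p_1p_2p_3p_4p_5p_6 .
\]
Each has square $1$. Any two share exactly two factors and hence commute. As $q_j$ occurs only in $a_j$ for $j\leq5$, and $e_1$ only in $b$, they generate a group $\Gamma\cong\mathbb Z_2^6$ whose elements are, up to sign, $64$ different monomials. Each element acts on $V$ by reversing exactly the basis vectors which occur in it, so $\Gamma$ embeds in $SO^+(2,12)$. The generators reversing a given basis vector are as follows, where $j\leq5$:
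\[
\begin{array}{c|c|c|c|c}
e_1,e_2&q_j&p_j&q_6&p_6\\\hline
b&a_j&a_j,\,b&a_1,\dots,a_5&a_1,\dots,a_5,\,b
\end{array}
\]
Thus $\Gamma$ acts on $T$ and on the twelve spacelike coordinate lines by thirteen different characters. An endomorphism commuting with $\Gamma$ preserves each of these spaces. Therefore
\begin{equation}\label{inv}
\text{every $\Gamma$-invariant element of $\mathfrak{so}(V)$ vanishes on $T^\perp$.}
\end{equation}
Suppose that $\Gamma$ were of special unitary type. Applying (\ref{inv}) to the complex structure of $E^\perp$, extended by zero, gives $E^\perp=T$. But $SU(1,0)$ is trivial, whereas $b$ acts on $T$ as $-1$. So $\Gamma$ is not of special unitary type.

\emph{The spinor.} The sum of the elements of $\Gamma$ is nonzero in the complex Clifford algebra, which equals $\operatorname{End}(\Delta)$ because $\dim V$ is even. Any $\psi\neq0$ in the image of this sum is fixed by $\Gamma$. By (\ref{inv}) and (\ref{pos}), $\alpha_\psi=\kappa\,e_1^\flat\wedge e_2^\flat$ with $\kappa\neq0$. Hence $\alpha_\psi\cdot\psi=\kappa\,e_1e_2\psi\neq0$.

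\emph{The manifold.} The flat model of conformal spin geometry is the space $S^1\times S^{11}\subset T\oplus T^\perp$ of lightlike rays in $V$. Its tractor bundles are trivial, with trivial connections, and $Spin^+(2,12)$ acts on it by automorphisms, diagonally on these bundles. A nontrivial element of $\Gamma$ reverses at least two basis vectors, so its fixed set is empty or a closed submanifold of codimension at least two. Removing these sets leaves a connected open set $N$ on which $\Gamma$ acts freely. The quotient $M=N/\Gamma$ is an oriented, time-oriented, conformally flat spin manifold with
\[
\T=(N\times V)/\Gamma,\qquad\mathcal S=(N\times\Delta)/\Gamma .
\]
As $N$ is connected, $H=\Gamma$. The constant spinor $\psi$ descends to an element of $\g_1$ with $\alpha_\psi\cdot\psi\neq0$, and Proposition \ref{cubic} completes the proof.
\end{proof}

\begin{Remark}
The example agrees with Theorem \ref{crit}: for $E=T^\perp$ one has $H|_T=\{\pm1\}\subset U(1,0)$, and $H^0$ is trivial.
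\end{Remark}

\begin{thebibliography}{99}\small
\bibitem{beg} T.~N.~Bailey, M.~G.~Eastwood, A.~R.~Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. 24 (1994), 1191--1217.
\bibitem{baum} H.~Baum, \emph{Spin-Strukturen und Dirac-Operatoren \"uber pseudoriemannschen Mannigfaltigkeiten}, Teubner, Leipzig, 1981.
\bibitem{bou} C.~Boubel, \emph{Sur l'holonomie des vari\'et\'es pseudo-riemanniennes}, thesis, Nancy, 2000.
\bibitem{cg} A.~\v{C}ap, A.~R.~Gover, \emph{A holonomy characterisation of Fefferman spaces}, Ann. Global Anal. Geom. 38 (2010), 399--412. Numbering as in arXiv:math/0611939.
\bibitem{hab} K.~Habermann, \emph{The graded algebra and the Lie derivative of spinor fields related to the twistor equation}, J. Geom. Phys. 18 (1996), 131--146.
\bibitem{jp} C.~Jang, P.~E.~Parker, \emph{Skewadjoint operators on pseudoeuclidean spaces}, arXiv:math/0302030.
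\bibitem{lei} F.~Leitner, \emph{Imaginary Killing spinors in Lorentzian geometry}, J. Math. Phys. 44 (2003), arXiv:math/0302024.
\bibitem{leisu} F.~Leitner, \emph{A remark on conformal $SU(p,q)$-holonomy}, arXiv:math/0604393.
\bibitem{leihab} F.~Leitner, \emph{Applications of Cartan and tractor calculus to conformal and CR-geometry}, Habilitationsschrift, Stuttgart, 2007.
\bibitem{lis2} A.~Lischewski, \emph{Towards a classification of pseudo-Riemannian geometries admitting twistor spinors}, arXiv:1303.7246.
\bibitem{lis} A.~Lischewski, \emph{Conformal superalgebras via tractor calculus}, arXiv:1408.2238. Statements and numbering refer to the arXiv text.
\bibitem{mh} P.~de~Medeiros, S.~Hollands, \emph{Conformal symmetry superalgebras}, arXiv:1302.7269.
\end{thebibliography}

\end{document}
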